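\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{\bf A Four-Fermion Sum Rule and the Two-Dimensional Ising Model
at Arbitrary Site Dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
An exact sum rule is derived for the energy correlations of an arbitrary
planar Ising ferromagnet. It implies that Smirnov's primitive $H$ of the
squared fermionic observable is monotone in all couplings. For quenched site
dilution this gives two bounds, valid at every temperature and every spin
concentration $p<1$. In a box of side $L$, the specific heat weighted by the
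squared observable is $O((\ln L)^{3/4})$. The unweighted specific heat of the
bonds where $H$ is regular is $O(\sqrt{\ln L/(1-p)})$. Both quantities grow as
$\ln L$ in the pure critical model. The proofs use no replicas, perturbation
theory or continuum limit. The log-log law itself is not proved.
\end{abstract}

\section{Introduction}

A small amount of quenched disorder is expected to turn Onsager's logarithm in
the specific heat of the two-dimensional Ising model into a double logarithm
\cite{dd,sha}. For site dilution Plechko \cite{ple} derived this from the
replicated fermionic integral, working to first order in the concentration of
vacancies and passing to the Gross--Neveu model. He left moderate and strong
dilution open. Simulations favour the same law there \cite{krl,hptpv}. The
rigorous fermionic and conformal results known to us need weak bond disorder,
either vanishing with the system size \cite{mah} or fixed and sufficiently
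small \cite{oai}. The inequality $\nu\ge2/d$ of \cite{ccfs} holds at any
strength, but in two dimensions it does not separate the diluted model from the
pure one.

In this paper we obtain bounds below Onsager's logarithm at arbitrary dilution.
We first write the model with fixed couplings as a network of Majorana
fermions. We then prove a sum rule, quartic in the fermionic amplitudes, which
expresses a sum of energy correlations over the whole lattice as the response
of one bounded function to one coupling. This function is monotone in all
couplings (Theorem~\ref{rule}). The average over the disorder then reduces to
two estimates from the theory of planar matching. The main result is
Theorem~\ref{main}.

The result falls short of the log-log law in two respects. Its bounds are
powers of $\ln L$, and they concern a weighted and a restricted specific heat,
not the full one.

We take the network form of the model from \cite{rl,mc} and the function $H$
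from Smirnov \cite{smi}. Its maximum principle for general couplings, and the
mean-value property behind it, belong to the theory of s- and t-embeddings
\cite{che,clr}. Mahfouf \cite{mah} introduced the deformation of these objects
with the couplings. The sum rule was suggested by the Moutard transformation of
the continuum Dirac operator \cite{tai}. Playing a bounded monotone quantity
against the fluctuations of the disorder is the idea of Aizenman and Wehr
\cite{aw}, which Ding and Wirth \cite{dw} linked to matching estimates for the
random-field model. To our knowledge Theorems~\ref{rule} and~\ref{main} are
new.

\section{The model}

Let $\Lambda=\{1,\dots,L\}^2$ with $L\ge3$. We join each site of the bottom row
by a vertical bond to one additional spin $v_0$ and leave the other three sides
free. These are Dobrushin boundary conditions. The outer face of the resulting
planar graph is denoted by $u_0$.

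The occupation numbers $y_x=0,1$, $x\in\Lambda$, are independent with mean
$p\in(0,1)$, and $y_{v_0}=1$. The average over them is written $\E$. For a bond
$e=xz$ we put
\begin{equation}
K_e=b_e\,y_xy_z,\qquad \eps_e=\sigma_x\sigma_z,\qquad
Z=\sum_\sigma\exp\sum_eK_e\eps_e .
\end{equation}
The parameters $b_e=J_e/kT\in(0,b]$ are nonrandom and otherwise arbitrary, so
the anisotropic lattice of \cite{ple} is included. The energy correlation, the
local specific heat and the quenched specific heat are
\begin{equation}
M_{fg}=\langle\eps_f\eps_g\rangle-\langle\eps_f\rangle\langle\eps_g\rangle,
\qquad c_f=\sum_gK_fK_gM_{fg},\qquad
\mathcal C_L=\frac1{L^2}\,\E\sum_fc_f .
\end{equation}
The Griffiths inequalities \cite{gri} give $M_{fg}\ge0$ and
$\langle\eps_f\rangle\ge\tanh K_f$. In particular $K_f^2M_{ff}\le1$. The letter
$C$ denotes absolute constants.

\section{Fermionic interpretation}

In this section and the next, the graph $(V,E)$ is any finite two-connected
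plane graph, the couplings $K_e\ge0$ are arbitrary, and $v_0$ is a vertex of a
face $u_0$. We use the angles $\theta_e\in[0,\pi/2)$ defined by
\begin{equation}
\tan\frac{\theta_e}2=\tanh K_e,\quad \sin\theta_e=\tanh2K_e,\quad
\tan\theta_e=\sinh2K_e,\quad \frac{d\theta_e}{dK_e}=2\cos\theta_e .
\end{equation}

\paragraph{The network.}
Vertices and faces are both called \emph{cells}. The \emph{nodes} of the
network are the bonds. Its \emph{links} are the incident pairs $(v,u)$ of a
vertex and a face, oriented counterclockwise around $v$. At a bond $e=vv'$ we
name the two adjacent faces $u,u'$ so that the links $1=(v,u)$, $3=(v',u')$
enter and the links $2=(v,u')$, $4=(v',u)$ leave.

Each link $\ell$ carries a fixed sign $\tau_\ell$ and a real amplitude
$\psi_\ell$. We put
\[
\psi_e^\inn=\tau_1\psi_1+i\tau_3\psi_3,\qquad \psi_e^\out=\psi_2+i\psi_4 .
\]
The \emph{node equation} is
\begin{equation}\label{node}
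\psi_e^\out=e^{-i\theta_e}\psi_e^\inn .
\end{equation}
The right-hand sides define a real orthogonal matrix $U$ on the links.

A passage through a node is a \emph{turn} around one of its four cells. The
turns $1\to2$, $3\to4$, $3\to2$, $1\to4$ go around $v,v',u',u$ and have
amplitudes $\cos\theta_e$, $\cos\theta_e$, $\sin\theta_e$, $-\sin\theta_e$. We
give them the signs $+,+,+,-$. The sign of a closed loop is the product of the
signs of its links and turns.

We choose $\tau$ so that the loop around every cell is negative. This is
possible because changing one $\tau_\ell$ changes the signs of two adjacent
cells, the product over all cells is $(-1)^{|E|}$, and there are $|E|+2$ cells.

\paragraph{A mean-value property.}
Suppose that $\psi$ and $\phi$ both obey (\ref{node}) at $e$. Then
$\psi_1\phi_1+\psi_3\phi_3=\psi_2\phi_2+\psi_4\phi_4$, so there is a function
$I$ on the four cells with increments
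\begin{equation}\label{prim}
I(v)-I(u)=\psi_\ell\phi_\ell,\qquad \ell=(v,u).
\end{equation}
If this holds at all nodes, $I$ exists globally by planarity.

Consider the turn around a cell $w$ at $e$, with $0<\theta_e<\pi/2$, and let
$\gamma\in(0,1)$ be the modulus of its amplitude. Let $\alpha$ be the value of
$\tau\psi$ on its incoming link, and let $\beta$ be the value of $\psi$ on its
outgoing link times the sign of the turn. Define $\alpha',\beta'$ in the same
way for $\phi$. By (\ref{node}), the value of $\psi$ on the other outgoing link
is $\pm(\alpha-\gamma\beta)/\sqrt{1-\gamma^2}$, and similarly for $\phi$.

Let $w_1,w_2$ be the cells across the incoming and outgoing links of the turn,
and let $\bar w$ be the fourth cell. With $\varsigma=1$ if $w$ is a vertex and
$\varsigma=-1$ if it is a face, we find
\begin{gather}
I(w)-I(w_1)=\varsigma\alpha\alpha',\qquad
I(w)-I(w_2)=\varsigma\beta\beta',\nonumber\\
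I(\bar w)-I(w)=\frac{\varsigma\gamma}{1-\gamma^2}
\big[(\gamma\alpha-\beta)\alpha'+(\gamma\beta-\alpha)\beta'\big].\label{opp}
\end{gather}
Call the turn \emph{reversing} if $\alpha\beta<0$. Then (\ref{opp}) becomes
\begin{equation}\label{mean}
I(w)=\frac{I(\bar w)+a_1I(w_1)+a_2I(w_2)}{1+a_1+a_2},
\end{equation}
where $a_1=\gamma(\gamma-\beta/\alpha)/(1-\gamma^2)$ and
$a_2=\gamma(\gamma-\alpha/\beta)/(1-\gamma^2)$ are positive and do not depend
on $\phi$. Our choice of signs also gives
\begin{equation}\label{prod}
\prod_{\text{turns around }w}\alpha\beta
=-\prod_{\text{links around }w}\psi_\ell^2 .
\end{equation}

\paragraph{The determinant.}
The following formula is well known \cite{rl,mc}. We include a proof, which
fixes the signs and introduces notation needed later.

\begin{lemma}\label{det}
For $\theta\in[0,\pi/2]^E$ we have $\det(1-U)=z^2>0$, where
\[
z=2^{-|V|/2}\sum_\sigma\prod_e
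\Big(\cos\frac{\theta_e}2+\eps_e\sin\frac{\theta_e}2\Big).
\]
For finite couplings, $z=2^{-|V|/2}Z\prod_e\sqrt{\cos\theta_e}$.
\end{lemma}

\begin{proof}
The last assertion follows from
$\sqrt{\cos\theta}\,e^{K\eps}=\cos\frac\theta2+\eps\sin\frac\theta2$.

Let $\theta$ lie in the open cube and suppose $U\psi=\psi$. Take $\phi=\psi$ in
(\ref{prim}). If $\psi$ does not vanish identically around a cell $w$, then by
(\ref{prod}) some turn around $w$ has $\alpha\beta\le0$ and
$(\alpha,\beta)\ne0$. By (\ref{opp}),
\begin{equation}\label{maxp}
\varsigma\,\big(I(\bar w)-I(w)\big)>0 .
\end{equation}
Hence $\psi$ vanishes around any vertex that maximizes $I$, and the adjacent
faces are also maximizers. By (\ref{prim}), so are all vertices of a maximizing
face. Thus $I$ is constant and $\psi=0$. Since $U$ is orthogonal,
$\det(1-U)>0$.

Fix a node $g$ and let $U'$ be $U$ with the block of $g$ replaced by zero. If
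$U'\phi=\phi$, conservation of the norm gives $\phi_g^\inn=0$, so $U\phi=\phi$
and $\phi=0$. Therefore each value of $\phi_g^\out$ extends uniquely to a
solution of the other node equations. The resulting map
$S:\phi_g^\out\mapsto\phi_g^\inn$ is orthogonal and independent of $\theta_g$,
and
\[
\det(1-U)=\det(1-U')\,\det(1-e^{-i\theta_g}S),
\]
where the last determinant is that of a real $2\times2$ matrix. It would vanish
if $S$ were a reflection. So $S$ is a rotation, and we can write
\begin{equation}\label{eta}
S=-e^{i\eta},\qquad
\det(1-U)=4\det(1-U')\cos^2\frac{\eta-\theta_g}2 .
\end{equation}
It follows that $\sqrt{\det(1-U)}$, like $z$, is linear in each pair
$(\cos\frac{\theta_g}2,\sin\frac{\theta_g}2)$. It remains to compare the two at
the corners of the cube.

At a corner, $U$ is a signed permutation whose cycles are noncrossing loops.
Since $\det U$ does not depend on $\theta$, and all loops are negative at
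$\theta=0$, the number of positive loops is always even.

Every loop has vertices on one side and faces on the other. Given a loop, keep
the angles at the nodes it visits. Set the remaining angles to $\pi/2$ on its
vertex side and to $0$ on its face side. All other loops now surround single
cells and are negative, so the given loop is negative too.

At a corner with $n$ angles equal to $\pi/2$, forming $k$ clusters, there are
$2k+n-|V|$ loops. Each contributes a factor $2$ to $\det(1-U)$, while
$z=2^{k+n/2-|V|/2}$.
\end{proof}

Comparing (\ref{eta}) with $z$ shows that
$\tan(\eta/2)=\langle\eps_g\rangle|_{K_g=0}$. We may therefore take
$0\le\eta\le\pi/2$.

Let $G=(1-U)^{-1}$. Orthogonality of $U$ gives $G+G^T=1$. Write $G_{fg}$ for
the $2\times2$ block of $G$ between the outgoing links of $f$ and those of $g$.
By (\ref{eta}), $G_{gg}$ is multiplication by
\begin{equation}\label{kappa}
\kappa=\frac1{1+e^{i(\eta-\theta_g)}}
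=\frac12\Big(1-i\tan\frac{\eta-\theta_g}2\Big).
\end{equation}

Let $\mathsf J_f$ act as multiplication by $i$ on the outgoing links of $f$ and
as zero elsewhere. Then $\partial_{\theta_f}U=-\mathsf J_fU$. Hence
$\partial_{\theta_f}\ln\det(1-U)=\tr\mathsf J_fG$ and
$\partial_{\theta_g}G=G\mathsf J_gG^T$, and the mixed second derivative of
$\ln\det(1-U)$ is $-2\det G_{fg}$. Lemma~\ref{det} now gives
\begin{equation}\label{MG}
M_{fg}=-4\cos\theta_f\cos\theta_g\,\det G_{fg}\qquad(f\ne g).
\end{equation}

\paragraph{The observable.}
Let $\delta_0$ be the unit vector on the link $\ell_0=(v_0,u_0)$. From now on
\begin{equation}
\psi=2G\delta_0 .
\end{equation}
This is Smirnov's observable in network form. Since $G+G^T=1$, we have
$\psi_{\ell_0}=1$ and $(U\psi)_{\ell_0}=-1$. So $\psi$ obeys all node
equations, provided its value on $\ell_0$ is read as $-1$ at the node where
$\ell_0$ starts. We adopt this convention.

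Define $H$ on the cells by
\begin{equation}
H(u_0)=0,\qquad H(v)-H(u)=\psi_\ell^2\quad\text{for }\ell=(v,u).
\end{equation}
Then $H(v_0)=1$. Equations (\ref{prod}) and (\ref{maxp}) remain valid at all
cells except $v_0$ and $u_0$. The argument following (\ref{maxp}), and its
counterpart for minima, therefore give
\begin{equation}\label{01}
0\le H\le1 .
\end{equation}
To each bond $e$ we attach the numbers
\begin{equation}
H_e=\tfrac14\big[H(v)+H(v')+H(u)+H(u')\big],\qquad
P_e=|\psi_e^\inn|^2=|\psi_e^\out|^2 .
\end{equation}
The values of $H$ at any two cells of $e$ differ by at most $P_e$.

By Lemma~\ref{det}, $\psi$ is analytic on the closed cube. At the corner given
by a spanning tree there is a single loop, and every $\psi_\ell=\pm1$. Thus all
$\psi_\ell$ are nonzero on a dense subset of the open cube. By continuity, it
suffices to prove our statements for such generic angles.

\section{The sum rule}

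\begin{theorem}\label{rule}
For every bond $g$,
\begin{equation}\label{sum}
2\,\frac{\partial H_g}{\partial K_g}
=\sum_{f\ne g}\tanh(2K_f)\,P_f\,M_{fg}
+P_g\langle\eps_g\rangle\big(1-\langle\eps_g\rangle\tanh2K_g\big).
\end{equation}
Moreover, for every cell $w$, $H(w)$ is a nondecreasing function of every
coupling.
\end{theorem}

\begin{proof}
Consider the two sources $s=-i\psi_g^\out$ and $s'=\psi_g^\out$ on the outgoing
links of $g$, and put $\phi=Gs$, $\phi'=Gs'$. Both obey the node equations away
from $g$, and $\phi=\partial\psi/\partial\theta_g$. The function
\[
I=\tfrac12\,\partial H/\partial\theta_g
\]
has the increments $j_\ell=\psi_\ell\phi_\ell$ and vanishes at $v_0$ and $u_0$.
Put $j'_\ell=\psi_\ell\phi'_\ell$. Let $I_\ell$ be the mean of $I$ over the two
cells of the link $\ell$, and let $I_e$ be its mean over the four cells of $e$.
Define
\[
D_e=I_2j_2'+I_4j_4'-I_1j_1'-I_3j_3' .
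\]
Each link leaves one node and enters one node, and $I_{\ell_0}=0$. Hence
\begin{equation}\label{stokes}
\sum_eD_e=0 .
\end{equation}

At any node we have $I_1+I_3=I_2+I_4=2I_e$, $I_2-I_4=\frac12(j_1-j_3)$ and
$I_1-I_3=\frac12(j_2-j_4)$. Therefore
\[
D_e=I_e\,(j_2'+j_4'-j_1'-j_3')
+\tfrac14\big[(j_1-j_3)(j_2'-j_4')-(j_2-j_4)(j_1'-j_3')\big].
\]
The first term is zero for $e\ne g$ and equals $I_gP_g$ for $e=g$.

For the second term put $X=\psi_e^\out\phi_e^\out$ and
$X'=\psi_e^\out(\phi')_e^\out$. The corresponding incoming products are
$e^{i\omega_e}X$ and $e^{i\omega_e}X'$. Here $\omega_e=2\theta_e$ for $e\ne g$,
and $\omega_g=\pi+\eta+\theta_g$ by (\ref{eta}). Since $j_2-j_4=\Re X$ and
$j_1-j_3=\Re(e^{i\omega_e}X)$, the square bracket equals
\[
\sin\omega_e\,\Im(\bar XX')
=\sin\omega_e\,P_e\,\det G_{eg}\,\Im(\bar ss')
=\sin\omega_e\,P_eP_g\det G_{eg}.
\]
Insert this into (\ref{stokes}), divide by $P_g$ and use (\ref{kappa}):
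\begin{equation}\label{sumtheta}
\frac{\partial H_g}{\partial\theta_g}=2I_g
=-\frac12\sum_{f\ne g}\sin2\theta_f\,P_f\det G_{fg}
+\frac{P_g\sin(\eta+\theta_g)}{8\cos^2\frac{\eta-\theta_g}2}.
\end{equation}
We now multiply by $4\cos\theta_g$ and use (\ref{MG}), together with
\[
\langle\eps_g\rangle=
\frac{\sin\frac{\eta+\theta_g}2}{\cos\frac{\eta-\theta_g}2},\qquad
1-\langle\eps_g\rangle\sin\theta_g=
\frac{\cos\theta_g\cos\frac{\eta+\theta_g}2}{\cos\frac{\eta-\theta_g}2}.
\]
This proves (\ref{sum}).

We turn to monotonicity. Each node has exactly one reversing turn. Indeed, the
product of the four numbers $\alpha\beta$ at a node is
$-(\psi_1\psi_2\psi_3\psi_4)^2$, so the number of reversing turns is odd. By
(\ref{node}), the square of an outgoing amplitude is a positive combination of
the numbers $\alpha\beta$ of the two turns ending on that link. So there are at
most two reversing turns.

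Let $w_g$ be the cell of the reversing turn at $g$. By (\ref{prod}), every cell
outside $\{v_0,u_0,w_g\}$ has a reversing turn at a node other than $g$. At
such a cell both $I$ and $H$ satisfy (\ref{mean}), with the same weights.

Suppose that the set of maximizers of $I$ avoids $\{v_0,u_0,w_g\}$. With each
cell $w$ it then contains $\bar w,w_1,w_2$. Choose $w$ in this set with the
largest value of $H$. Equation (\ref{mean}) for $H$ gives $H(w_1)=H(w)$,
contrary to $\psi_\ell\ne0$. The same argument applies to the minimizers.

Thus all values of $I$ lie between $0$ and $I(w_g)$, and $I$ has a constant
sign. Since $M_{fg}\ge0$, the sum rule gives $I_g>0$. Hence $I\ge0$ everywhere.
\end{proof}

A vacancy changes the couplings by a finite amount, so we need the sum rule in
integrated form.

\begin{lemma}\label{fin}
For every bond $g$,
\[
H_g-H_g\big|_{K_g=0}\ \ge\ \frac{\sinh2K_g}{16}
\sum_{f\ne g}\tanh(2K_f)\,P_f\,M_{fg}.
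\]
\end{lemma}

\begin{proof}
Let the angle $\vartheta$ at $g$ run from $0$ to $\theta_g$, and put
$t=\tan\frac{\eta-\vartheta}2$. We have
$\psi=(1-U')^{-1}(\psi_g^\out+2\delta_0)$. Thus
$\psi_g^\inn=-e^{i\eta}\psi_g^\out+\zeta$ with $\zeta$ independent of
$\vartheta$, and the node equation gives
$\psi_g^\out=e^{-i\eta}\zeta(1-\kappa)$.

By (\ref{kappa}), every $\psi_\ell$ is therefore an affine function of $t$. The
mean square of an affine function over an interval is at least one quarter of
its square at either endpoint.

Next, $G_{fg}=[(1-U')^{-1}]_{fg}\,G_{gg}$, so $\det G_{fg}$ is proportional to
$1+t^2$. Also $|dt|=\frac12(1+t^2)\,d\vartheta$, and the range of $t$ has
length $\sin\frac{\theta_g}2\big/(\cos\frac\eta2\cos\frac{\eta-\theta_g}2)$.
Consequently
\[
\int_0^{\theta_g}\!P_f\,|\det G_{fg}|\,d\vartheta
\ \ge\ \frac{\sin\frac{\theta_g}2\cos\frac{\eta-\theta_g}2}{2\cos\frac\eta2}
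\,P_f\,|\det G_{fg}|
\ \ge\ \frac{\sin\theta_g}4\,P_f\,|\det G_{fg}|,
\]
where the last two expressions are evaluated at $\vartheta=\theta_g$. Now
integrate (\ref{sumtheta}), drop its nonnegative last term and use (\ref{MG}).
\end{proof}

\section{The average over the disorder}

We return to the diluted lattice of Section~2. For parallel bonds $g,g'$ let
$|g-g'|$ be the $\ell^1$ distance between their midpoints. The random set of
\emph{regular} bonds is
\[
\mathcal R(\lambda,A)=\big\{g:\ P_g\ge\lambda/A,\quad
H_g-H_{g'}\le\lambda\,|g-g'|\ \text{ for all }g'\parallel g\big\}.
\]
At a regular bond, the slope with which $H$ descends over any distance is at
most $A$ times its microscopic slope $P_g$.

\begin{theorem}\label{main}
Let $0<p<1$, $L\ge3$ and $0<b_e\le b$. Then
\begin{equation}\label{A}
\frac{\E\sum_fP_f\,c_f}{\E\sum_fP_f}\ \le\
C\,(1+b)\,\frac{(\ln L)^{3/4}}{1-p}.
\end{equation}
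Moreover, for all $\lambda\ge1/L$ and $A\ge1$,
\begin{equation}\label{B}
\frac1{L^2}\,\E\sum_{f,g\in\mathcal R(\lambda,A)}K_fK_gM_{fg}\ \le\
C\,(1+b)\,A\,\sqrt{\frac{\ln L}{1-p}}\,.
\end{equation}
If all $b_e$ are equal, the factor $1+b$ can be omitted, and both bounds are
uniform in the temperature.
\end{theorem}

\begin{proof}
Put $\chi_g=\sum_{f\ne g}K_fK_gM_{fg}P_f$. Let $x\in\Lambda$ be an endpoint of
$g$. A vacancy at $x$ removes $g$ and some other bonds. Hence monotonicity and
Lemma~\ref{fin} give
\begin{equation}\label{inc}
H_g-H_g\big|_{y_x=0}\ \ge\ H_g-H_g\big|_{K_g=0}\ \ge\ \chi_g/B .
\end{equation}
Here $B=4(1+2b)$, because $\sinh r\ge r$ and $\tanh r\ge r/(1+r)$. For equal
$b_e$ we may take $B=8$, because $\sinh r\tanh r\ge\cosh r-1\ge r^2/2$.

Let $\xi_x=y_x-p$. For any function $F$ of the occupation numbers,
\begin{equation}\label{ibp}
\E[\xi_xF]=(1-p)\,\E\big[F-F|_{y_x=0}\big].
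\end{equation}
We treat vertical and horizontal bonds separately. In either family we label a
bond $g(x)$ by its upper or right endpoint $x$. Then $x$ runs over a rectangle
$R\subset\Lambda$ with sides $L$ or $L-1$. Put $h(x)=H_{g(x)}$, so that
$0\le h\le1$ by (\ref{01}).

\medskip\noindent\emph{Proof of (\ref{A}).}
By (\ref{inc}) and (\ref{ibp}),
\begin{equation}\label{key}
(1-p)\,\E\sum_{x\in R}\chi_{g(x)}\ \le\ B\,\E\sum_{x\in R}\xi_x\,h(x).
\end{equation}
For a function $a$ on $\Lambda$ define the norm
\[
\|a\|_*=\max_{\emptyset\ne W\subset\Lambda}\
\frac1{|\partial W|}\Big|\sum_{x\in W}a_x\Big| ,
\]
where $\partial W$ is the edge boundary in $\mathbb Z^2$.

We use one published estimate. If the $a_x$ are independent standard Gaussians,
the expectation of this maximum over connected sets $W$ is at most
$C(\ln L)^{3/4}$. This form of the Leighton--Shor theorem \cite{ls} is given in
\cite[Section~2.4]{dw}, where it is attributed to Talagrand. Splitting $W$ into
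components shows that the restriction to connected sets does not change the
maximum.

The $\xi_x$ are independent, centred and bounded by one. Symmetrization and the
contraction principle \cite{lt} therefore give
$\E\|\xi\|_*\le C(\ln L)^{3/4}$. The norm is convex and, since
$|\partial W|\ge4|W|^{1/2}$, it is $\frac14$-Lipschitz in the Euclidean metric.
By Talagrand's concentration inequality for convex functions \cite{tal}, it
exceeds its mean by $r$ with probability at most $Ce^{-r^2/C}$. So
\begin{equation}\label{LS}
\|\xi\|_*\le C(\ln L)^{3/4}
\quad\text{outside an event of probability at most }L^{-2}.
\end{equation}

Decomposing $h$ into its level sets, we obtain
\[
\sum_{x\in R}\xi_xh(x)=\int_0^1\sum_{x:\,h(x)>t}\xi_x\,dt
\ \le\ \|\xi\|_*\Big(4L+\sum_{xz\subset R}|h(x)-h(z)|\Big),
\]
where the last sum runs over nearest-neighbour pairs. Each of its terms is at
most $P_{g(x)}+P_{xz}+P_{g(z)}$, so the sum is at most $5\sum_fP_f$.

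To bound the term $4L$, go from $v_0$ up one column and then to $u_0$, which is
a cell of a horizontal bond at the top site. Along this route $H$ drops from
$1$ to $0$. The $L$ routes use each bond at most twice, so $L\le2\sum_fP_f$.

On the exceptional event in (\ref{LS}) we use $\sum\xi_xh(x)\le L^2$.
Altogether,
\[
\E\sum_{x\in R}\xi_xh(x)\le C(\ln L)^{3/4}\,\E\sum_fP_f .
\]
Insert this into (\ref{key}) and add the two families of bonds. Since
$\sum_fP_fc_f\le\sum_g\chi_g+\sum_fP_f$, we obtain (\ref{A}).

\medskip\noindent\emph{Proof of (\ref{B}).}
We replace $h$ by its largest $\lambda$-Lipschitz minorant,
\[
\Phi(x)=\min_{z\in R}\big[h(z)+\lambda|x-z|_1\big].
\]
Then $0\le\Phi\le h$, and $\Phi(x)=h(x)$ whenever $g(x)$ is regular. By
Theorem~\ref{rule}, $\Phi(x)$ is nondecreasing in all occupation numbers. Hence
\[
\Phi(x)-\Phi(x)\big|_{y_x=0}\ \ge\
\mathbf 1\{g(x)\in\mathcal R\}\,\chi_{g(x)}/B .
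\]
At a regular bond this follows from (\ref{inc}) and
$\Phi|_{y_x=0}\le h|_{y_x=0}$. At any other bond it is just monotonicity. So
(\ref{ibp}) gives
\begin{equation}\label{key2}
(1-p)\,\E\sum_{x:\,g(x)\in\mathcal R}\chi_{g(x)}\ \le\
B\,\E\sum_{x\in R}\xi_x\Phi(x).
\end{equation}

The right-hand side is bounded by the usual Fourier argument for the
Ajtai--Koml\'os--Tusn\'ady theorem \cite{akt}. Let $\Delta\ge0$ be the graph
Laplacian of $R$, and let $\Delta^{-1}$ be its inverse on functions of zero
mean, extended by zero on constants. By the Cauchy--Schwarz inequality,
\[
\sum_x\xi_x\Phi(x)\le\Big|\sum_x\xi_x\Big|
+(\Phi,\Delta\Phi)^{1/2}(\xi,\Delta^{-1}\xi)^{1/2}.
\]
The Lipschitz property gives $(\Phi,\Delta\Phi)\le2\lambda^2L^2$. The
eigenvalue of $\Delta$ with indices $0\le j,k<L$ is at least $(j^2+k^2)/L^2$,
so $\tr\Delta^{-1}\le CL^2\ln L$. As $\E\xi_x^2\le1-p$ and $\lambda\ge1/L$,
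\[
\E\sum_x\xi_x\Phi(x)\le C\lambda L^2\sqrt{(1-p)\ln L}.
\]
Finally, $P_f\ge\lambda/A$ on $\mathcal R$ and $M_{fg}\ge0$, so
\[
\sum_{f,g\in\mathcal R}K_fK_gM_{fg}\le
2L^2+\frac A\lambda\sum_{g\in\mathcal R}\chi_g .
\]
Together with (\ref{key2}) for the two families, this proves (\ref{B}).
\end{proof}

\section{Added note}

Theorem~\ref{main} should be compared with the pure critical model. There, away
from the boundary, $P_f$ is of order $1/L$ and $H$ has slope of order $1/L$
\cite{smi}, while $M_{fg}$ decays as the inverse square of the distance
\cite{hon}. All bonds in the central part of the box are then regular, with
$\lambda L$ and $A$ bounded, and the left-hand sides of (\ref{A}) and (\ref{B})
are of order $\ln L$. The theorem excludes this behaviour for every $p<1$ and
at every temperature. In particular, the diluted model cannot reproduce these
pure estimates up to constant factors.

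The bound (\ref{B}) drops below $\ln L$ when $\ln L$ is of order $1/(1-p)$.
This agrees with the crossover scale of the Gross--Neveu prediction
$g_0^{-1}\ln(1+g_0\ln L)$, where $g_0\propto1-p$ \cite{dd,ple}.

To pass to the full specific heat $\mathcal C_L$, one must show that the weight
$P_f$ does not concentrate on bonds with atypically small $c_f$, near the
boundary or on thin sets in the bulk. For example, if the left-hand side of
(\ref{A}) were at least $(\ln L)^{-a}\mathcal C_L$ for some $a<1/4$, then
$\mathcal C_L=O((\ln L)^{3/4+a})$ would follow at that dilution. We have not
proved such a comparison.

\end{document}
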